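\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\Lp}{\Lambda_{\mathrm{prox}}}
\newcommand{\Lo}{\Lambda_{\mathrm{orb}}}

\begin{document}

\title[Positive cocycles and coaffine limit sets]{On positive cocycles and limit sets of coaffine representations at the Anosov boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobb and Farre showed that, on the boundary of the Anosov locus, the limit set of a coaffine surface group is governed by a cone of positive cocycles. They asked when this cone is non-empty, whether it is polyhedral, and when it is sharp. We prove that for surfaces it is always the product of an open orthant and a non-zero vector space, with one facet for each ergodic measure on the ending lamination. The proof pairs cocycles with invariant measures in the de Rham cohomology of a flat bundle.

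In the second part of the paper the same pairing is used to describe the limit set in every dimension, for an arbitrary ending lamination and an arbitrary cocycle. In particular an unbounded limit set always has positive Lebesgue measure, as Bobb and Farre expected for surfaces.
\end{abstract}

\maketitle

\section{Introduction}

In 1990 Mess \cite{Mess} proved that every affine deformation of a cocompact Fuchsian group preserves a future convex domain in Minkowski space. Passing to support functions gives an action on the cylinder over the Klein disc whose orbits have bounded height. This dual picture makes sense for any closed strictly convex projective manifold, and it produces Anosov representations in the sense of \cite{Lab,GW}. If the linear part is multiplied by a character of growing size, the Anosov property is eventually lost \cite{Bar,Lahn}. Bobb and Farre \cite{BF} recently studied what happens at the threshold. They found an ending lamination, and limit sets which are no longer images of the boundary of the group.

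Let us fix the setting. Let $V=\R^{d+1}$ with $d\geq2$, and let $C\subset V$ be the open cone over a properly and strictly convex domain $\Omega$. Let $\Gamma$ be torsion-free and let $\rho:\Gamma\to\mathrm{SL}(V)$ be a discrete faithful representation which preserves $C$, such that $M=\Omega/\Gamma$ is closed. Write $\lambda_1(\gamma)$ for the logarithm of the spectral radius of $\rho(\gamma)$. Given $\varphi\in H^1(\Gamma,\R)$, put $L=e^{-\varphi}\rho$. A \emph{coaffine representation} with linear part $L$ is an action on $V\oplus\R$ of the form
\[
\eta(\gamma)(v,r)=\big(L(\gamma)v,\ r+Z(\gamma)v\big),\qquad Z(\gamma\delta)=Z(\gamma)L(\delta)+Z(\delta)\,.
\]
We denote by $z$ the class of the cocycle $Z$ in $\HH=H^1(\Gamma,V^*)$. The representation $\eta$ is projective Anosov exactly when $\sup_{\gamma\neq1}\varphi(\gamma)/\lambda_1(\gamma)<1$, see \cite[\S1.2]{BF}. Throughout the paper we assume
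\begin{equation}\label{eq:critical}
\sup_{\gamma\neq1}\frac{\varphi(\gamma)}{\lambda_1(\gamma)}=1\,.
\end{equation}

Fix a linear form $n$ which is positive on $\overline C\setminus\{0\}$, and identify $\overline\Omega$ with $\overline C\cap\{n=1\}$. Then $\eta$ acts projectively on the cylinder $\overline\Omega\times\R$. The second coordinate is called the \emph{height}. The \emph{proximal limit set} $\Lp$ is the closure in $\partial\Omega\times\R$ of the set of attracting points of proximal elements of $\eta(\Gamma)$. For $p\in\Omega\times\R$, the \emph{orbital limit set} $\Lo(p)$ is the set of accumulation points of $\eta(\Gamma)p$ in $\partial\Omega\times\R$.

Bobb and Farre associate with $(\rho,\varphi)$ an oriented geodesic lamination $\lambda$ of $M$, the \emph{ending lamination}. When $\lambda$ is a multicurve, or when $d=2$, they also define an open convex cone $\cP_{\mathrm{BF}}\subset\HH$ of \emph{positive} classes. They call $z$ \emph{unexceptional} if it is not on the boundary of $\cP_{\mathrm{BF}}\cup-\cP_{\mathrm{BF}}$. For unexceptional $z$ they prove that the two limit sets coincide, and that one of the following holds \cite[Main Theorems 2 and 3]{BF}:
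\begin{itemize}
\item $z\in\cP_{\mathrm{BF}}$, and $\Lp$ is the epigraph of a function bounded below;
\item $z\in-\cP_{\mathrm{BF}}$, and $\Lp$ is the hypograph of a function bounded above;
\item $z$ lies in neither cone, and $\Lp=\partial\Omega\times\R$.
\end{itemize}

The cone itself remained undetermined. When $\lambda$ has infinitely many leaves it is defined by Cantor sets of linear inequalities, and it was not known to be non-empty unless $\lambda$ is a multicurve with few components. Question 15.2 of \cite{BF} asks when it is non-empty, whether it is polyhedral for surfaces, and when it is \emph{sharp}, meaning that its closure contains no line. The first aim of this paper is to answer this question for surfaces.

We begin with a description of positivity which holds in every dimension. Let $\cM$ be the set of probability measures on $\lambda$ which are invariant under the flow along its oriented leaves. Each leaf determines a vector $w\in\partial C$ pointing to its forward endpoint. A class $z$ is represented by a closed $V^*$-valued $1$-form $\theta$, and averaging $\theta(w)$ along the leaves with respect to $\mu\in\cM$ defines a linear form $\pi_\mu$ on $\HH$. Put
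\begin{align*}
\cP&=\{z\in\HH:\ \pi_\mu(z)>0\text{ for every }\mu\in\cM\}\,,\\
\cB&=\{z\in\HH:\ \text{the height is bounded below on each orbit in }\Omega\times\R\}\,.
\end{align*}

\begin{restatable}{thmx}{thmA}\label{thm:A}
For every $d\geq 2$ we have
\[
\cP\subset\cB\subset\{z:\pi_\mu(z)\geq0\text{ for every }\mu\in\cM\}\,.
\]
The cone $\cP$ is non-empty if and only if no $\pi_\mu$ is identically zero. In that case $\cP$ is the interior of $\cB$, and it is sharp if and only if the forms $\pi_\mu$ span $\HH^*$.
\end{restatable}

The question is thus reduced to finding the linear relations among the $\pi_\mu$. On a surface, a relation would produce a bounded section of the flat bundle with fibre $V$ which is parallel outside the lamination. We show that such a section vanishes, and obtain the following result.

\begin{restatable}{thmx}{thmB}\label{thm:B}
Let $M$ be a surface of genus $g$, and let $\mu_1,\dots,\mu_k$ be the ergodic elements of $\cM$, so that $1\leq k\leq 3g-3$. Then $\pi_{\mu_1},\dots,\pi_{\mu_k}$ are linearly independent, and
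\[
\cP_{\mathrm{BF}}=\cP=\{\pi_{\mu_1}>0,\dots,\pi_{\mu_k}>0\}\cong\R_{>0}^{\,k}\times\R^{6g-6-k}\,.
\]
In particular the positive cone is always non-empty, always polyhedral, and never sharp.
\end{restatable}

For instance, if $\lambda$ is uniquely ergodic then the positive cone is a half-space. The third alternative above occurs for some unexceptional class precisely when $k\geq2$. For $d\geq 3$ we give examples with $\cP\neq\emptyset$, but we do not decide whether $\cP$ is always polyhedral.

\subsection*{Limit sets}
The second aim is to remove the hypotheses on $\lambda$ and on $z$ from the description of the limit set. The reflection $r\mapsto-r$ exchanges $z$ and $-z$, so the next statement covers every class.

\begin{restatable}{thmx}{thmC}\label{thm:C}
Let $d\geq2$ and $z\in\HH$.
\begin{enumerate}
\item If $z\notin\cB\cup-\cB$, then $\Lp=\Lo(p)=\partial\Omega\times\R$ for every $p$.
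\item If $z\in\cP$, then $\Lp=\Lo(p)$ for every $p$, and this set is the epigraph of a lower semicontinuous function $\cH:\partial\Omega\to\R\cup\{+\infty\}$ which is bounded below. The set $\{\cH=+\infty\}$ does not depend on $z\in\cP$.
\item If $z\in\cB\setminus\cP$, then $\Lp$ is bounded below, whereas $\bigcup_p\Lo(p)$ contains a whole vertical line.
\end{enumerate}
\end{restatable}

When $\lambda$ is a multicurve and $z$ is unexceptional, the limit set has positive Lebesgue measure \cite[Main Theorem 6]{BF}. Bobb and Farre expected the same for surfaces whose ending lamination has an infinite leaf. This is true, and no assumption on $d$ or $\lambda$ is needed.

\begin{restatable}{thmx}{thmD}\label{thm:D}
Let $d\geq2$. If $z\notin\cB\cap-\cB$, then $\Lp$ contains a vertical half-line over almost every point of $\partial\Omega$. Hence it has infinite Lebesgue measure and Hausdorff dimension $d$. If $z\in\cB\cap-\cB$, then $\Lp$ is compact and has measure zero.
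\end{restatable}

By Theorem \ref{thm:A}, the first case holds as soon as $\pi_\mu(z)\neq0$ for some $\mu$. By Theorem \ref{thm:B}, this includes every unexceptional class of a surface.

Several of our tools have well-known models. Goldman, Labourie and Margulis \cite{GLM} average a flat-bundle-valued form against invariant measures to extend the Margulis invariant. In the untwisted Lorentzian case, the de Rham description of the cocycle of a convex surface is developed in \cite{BS}. Section \ref{ss:slack} gives elementary versions of Ma\~n\'e's lemma \cite{Mane}, of Mather's graph theorem \cite{Mather}, and of the tight maps and the slack of \cite{BF}. The independence statement in Theorem \ref{thm:B} is a twisted analogue of Katok's description of invariant measures of surface flows by cohomology classes \cite{Katok}.

\subsection*{Outline of the paper}
In Section \ref{sec:2} we construct the forms $\pi_\mu$, express heights as weighted ergodic integrals, and prove Theorem \ref{thm:A}. Section \ref{sec:3} treats surfaces and contains the proof of Theorem \ref{thm:B}. Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:4}. Section \ref{sec:5} gives positive classes in every dimension. Results of \cite{BF} enter the proofs only to identify our objects with theirs, in Remark \ref{rk:BF} and at the end of Section \ref{sec:3}.

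\section{Cocycles and invariant measures}\label{sec:2}

\subsection{The geodesic flow}
We use the following results of Benoist \cite{Ben}. The boundary $\partial\Omega$ is $C^1$, the action of $\Gamma$ on it is minimal, and $\rho$ is irreducible. For $\gamma\neq1$ the map $\rho(\gamma)$ is proximal, with attracting point $\gamma^+\in\partial\Omega$, and its repelling hyperplane is tangent to $\partial\Omega$ at $\gamma^-=(\gamma^{-1})^+$. The geodesic flow of the Hilbert metric of $M$ is a transitive Anosov flow.

We regard this flow $g^t$ as acting on $\widetilde Y=\Omega\times\partial\Omega$ and on the compact quotient $Y=\widetilde Y/\Gamma$. For $y=(x,\xi)$ we write $g^ty=(x_t,\xi)$, where $x_t$ moves from $x$ towards $\xi$ at unit speed. Let $\xi^-$ be the other endpoint of this line, and let $K_y\subset V$ be the hyperplane tangent to $C$ along $\xi^-$. Thus $V=\R\xi\oplus K_y$.

Fix a continuous family of norms $\|\cdot\|_x$ on $V$ such that $\|L(\gamma)v\|_{\gamma x}=\|v\|_x$. The representation $\rho$ is projective Anosov \cite[Proposition 6.1]{GW}. This gives constants $A,c>0$ such that
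\begin{equation}\label{eq:dom}
\frac{\|b\|_{x}}{\|\xi\|_{x}}\leq Ae^{-ct}\,\frac{\|b\|_{x_t}}{\|\xi\|_{x_t}}\qquad\text{for } y\in\widetilde Y,\ b\in K_y,\ t\geq0\,.
\end{equation}
Since only ratios of norms appear, it does not matter whether the norms are equivariant for $\rho$ or for $L$. From now on $A$ denotes a positive constant which may change from line to line, and $f\asymp f'$ means $A^{-1}f\leq f'\leq Af$.

\subsection{An achronal hypersurface}\label{ss:slack}
Fix $o\in\Omega$. Condition \eqref{eq:critical} has a causal meaning if $C$ is thought of as a future cone.

\begin{lemma}\label{lm:achronal}
There is a continuous map $s:\Omega\to C$ with $s(x)\in\R_{>0}x$ and $s(\gamma x)=L(\gamma)s(x)$, such that $s(x)-s(x')\notin C$ for all $x,x'\in\Omega$.
\end{lemma}

\begin{proof}
Let $W=L(\Gamma)o+C$. This set is open and invariant, and $\overline W+C\subset W$. We claim that $o\notin W$. Otherwise $o-L(\gamma)o\in C$ for some $\gamma\neq 1$. Let $\alpha$ be a linear form, positive on $C$, whose kernel is the repelling hyperplane of $\rho(\gamma)$. Then $\alpha(o)>\alpha(L(\gamma)o)=e^{\lambda_1(\gamma)-\varphi(\gamma)}\alpha(o)$, which contradicts \eqref{eq:critical}.

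Let $x\in\Omega$. For large $t$ we have $tx\in o+C\subset W$. For small $t>0$ we have $o\in tx+C$, so $tx\notin W$. Hence $\{t>0:tx\in W\}=(t(x),+\infty)$ for some $t(x)>0$. For every $\epsilon>0$ and $x'$ close to $x$, both $(1+\epsilon)x'-x$ and $(1+\epsilon)x-x'$ lie in $C$, so $t(x)$ is continuous. The map $s(x)=t(x)x$ is equivariant and takes values in $\overline W\setminus W$. The last property follows from $\overline W+C\subset W$.
\end{proof}

\begin{prop}\label{pr:slack}
There are a continuous function $\zeta:Y\to[0,+\infty)$ and a continuous $L$-equivariant map $w:\widetilde Y\to V$, with $w(x,\xi)\in\R_{>0}\xi$, such that
\begin{equation}\label{eq:w}
w(g^ty)=e^{\sigma(y,t)}w(y),\qquad\text{where }\ \sigma(y,t)=\int_0^t\zeta(g^uy)\,du\,.
\end{equation}
Let $\widetilde Y_0$ be the union of the orbits on which $\zeta$ vanishes identically. Then the projection $\widetilde Y_0\to\Omega$ is injective.
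\end{prop}

\begin{proof}
For $y=(x,\xi)$ write $s(x)=v^+(y)+v^-(y)$, where the summands are positive multiples of $\xi$ and $\xi^-$. By the definition of the Hilbert metric there is a continuous additive cocycle $a$ such that
\[
v^+(g^ty)=e^{a(y,t)}v^+(y),\qquad v^-(g^ty)=e^{a(y,t)-2t}v^-(y)\,.
\]
If $a(y,t)<0$ for some $t>0$, then $s(x)-s(x_t)$ is a positive combination of $\xi$ and $\xi^-$, and so lies in $C$. Therefore $a(y,t)\geq0$ for $t\geq0$. Equation \eqref{eq:w} holds with
\[
\zeta(y)=a(y,1),\qquad w(y)=\exp\Big(\int_0^1a(y,t)\,dt\Big)\,v^+(y)\,.
\]

Suppose that $y=(x,\xi)$ and $y'=(x,\xi')$ are distinct points of $\widetilde Y_0$. The cocycle $a$ vanishes along both orbits. So $s(x_{-1})-s(x)$ is a positive multiple of $\xi^-$, and $s(x)-s(x'_1)$ is a positive multiple of $\xi'^-\neq\xi^-$. By strict convexity the sum $s(x_{-1})-s(x'_1)$ lies in $C$, contradicting Lemma \ref{lm:achronal}.
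\end{proof}

Thus the compact set $Y_0=\widetilde Y_0/\Gamma$ is the set of unit tangent vectors of an oriented geodesic lamination of $M$. In particular $\zeta$ is not identically zero. By compactness of $Y$ we also have
\begin{equation}\label{eq:normw}
\|w(x,\xi)\|_x\asymp1\,.
\end{equation}

We define $\cM$ as the set of flow-invariant probability measures $\mu$ on $Y$ with $\int\zeta\,d\mu=0$, or equivalently with support in $Y_0$. It is compact and convex. The integral of $\zeta$ over the closed orbit of $\gamma$ is $\lambda_1(\gamma)-\varphi(\gamma)$, and the length of this orbit is at least $\lambda_1(\gamma)/2$. By \eqref{eq:critical}, some limit of periodic measures belongs to $\cM$. So $\cM$ is not empty.

\begin{remark}\label{rk:BF}
This definition of $\cM$ agrees with the one in the introduction. In \cite[\S1.2]{BF} one has an invariant asymmetric metric $d_\rho$ on $\Omega$, with straight geodesics and translation lengths $\lambda_1$, and a $\varphi$-equivariant function $\tau$ such that $d_\rho(x,x_t)-\tau(x_t)+\tau(x)\geq0$. The ending lamination consists of the lines on which this quantity vanishes identically. It is a continuous cocycle over $g^t$ with the same periods as $\sigma$. Periodic measures are dense among invariant measures \cite{Sig}, so the two cocycles have the same mean for every invariant measure. Hence $\mu\in\cM$ if and only if $\mu$ is carried by $\lambda$.
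\end{remark}

\subsection{A de Rham description of heights}
Given a cocycle $Z$, a partition of unity provides a smooth map $F:\Omega\to V^*$ such that
\[
F(\gamma x)\,L(\gamma)=F(x)+Z(\gamma)\,.
\]
Its differential $\theta=dF$ descends to a closed $1$-form on $M$ with values in $E^*$, where $E$ is the flat bundle with holonomy $L$. Every closed $E^*$-valued $1$-form arises in this way from some cocycle. Define a continuous function on $Y$ by $\omega(y)=\theta_x(\dot x_0)(w(y))$, and put
\[
\pi_\mu(z)=\int_Y\omega\,d\mu\quad(\mu\in\cM),\qquad
S(y,T)=\int_0^Te^{-\sigma(y,t)}\omega(g^ty)\,dt\,.
\]
By \eqref{eq:w} we have $S(y,T)=(F(x_T)-F(x))(w(y))$. Moreover
\begin{gather}
S(y,t+T)=S(y,t)+e^{-\sigma(y,t)}S(g^ty,T)\,,\label{eq:cocycle}\\
\int_YS(y,T)\,d\mu(y)=T\,\pi_\mu(z)\qquad\text{for }\mu\in\cM\,.\label{eq:mean}
\end{gather}
Another choice of $F$, or of $Z$ in its class, changes $F$ by a constant plus a section of $E^*$. On $Y_0$ this changes $S$ by a bounded amount. By \eqref{eq:mean}, $\pi_\mu$ is therefore a well-defined linear form on $\HH$. It depends continuously and affinely on $\mu$.

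Fix a compact set $D\subset\Omega$ with $o\in D$ and $\Gamma D=\Omega$. We call a triple $(y,T,\gamma)$ \emph{admissible} if $y=(x,\xi)$ with $x\in D$, $T\geq0$ and $x_T\in\gamma D$. Every $\gamma\in\Gamma$ belongs to an admissible triple, and so does a lift of every pair in $Y\times[0,+\infty)$. We put
\begin{equation}\label{eq:h}
h(y,T)=F(x_T)(\xi)=F(x)(\xi)+\frac{S(y,T)}{n(w(y))}\,.
\end{equation}
For $x\in D$ the term $F(x)(\xi)$ is bounded and $n(w(y))\asymp1$. In particular $|h(y,T)|\leq A(1+T)$. The next lemma says that $h$ computes the height of orbit points. We set $\kappa=\min\{1,c/(2\max\zeta)\}$.

\begin{lemma}\label{lm:height}
Let $p=(v,r)\in\overline\Omega\times\R$ and $\epsilon>0$. Consider admissible triples $(y,T,\gamma)$ such that $v$ is at distance at least $\epsilon$ from $K_{y'}$, where $y'=\gamma^{-1}g^Ty$. Let $(v',r')\in\overline\Omega\times\R$ be the image of $p$ under $\eta(\gamma)$. If $T$ is large enough, then $n(L(\gamma)v)\asymp e^{\sigma(y,T)}$ and
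\begin{equation}\label{eq:height}
|v'-\xi|\leq Ae^{-cT},\qquad |r'-h(y,T)|\leq Ae^{-\kappa\sigma(y,T)}\,.
\end{equation}
The constants and the lower bound on $T$ do not depend on the triple.
\end{lemma}

\begin{proof}
The point $y'$ lies in the compact set $D\times\partial\Omega$. So $v=a\,w(y')+b'$, with $a\asymp1$ and $b'\in K_{y'}$ bounded. Applying $L(\gamma)$ and using \eqref{eq:w}, we get
\[
L(\gamma)v=m(\xi+b),\qquad m\asymp e^{\sigma(y,T)},\qquad b\in K_y,\qquad \|b\|_{x_T}\leq A\|\xi\|_{x_T}\,.
\]
By \eqref{eq:w} and \eqref{eq:normw} we have $\|\xi\|_{x_t}\asymp e^{-\sigma(y,t)}$. Thus \eqref{eq:dom} gives, for $0\leq t\leq T$,
\[
\|b\|_{x_t}\leq Ae^{-c(T-t)-\sigma(y,t)}\leq Ae^{-c(T-t)/2}\,e^{-\kappa\sigma(y,T)}\,.
\]
The second inequality uses $\sigma(y,T)\leq\sigma(y,t)+(T-t)\max\zeta$. Taking $t=0$ in the first one yields $|b|\leq Ae^{-cT}$. This proves the estimates on $n(L(\gamma)v)$ and on $v'=(\xi+b)/(1+n(b))$. Since $\theta$ is bounded on $M$, integration yields
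\[
|F(x_T)b|\leq|F(x)b|+A\int_0^T\|b\|_{x_t}\,dt\leq Ae^{-\kappa\sigma(y,T)}\,.
\]
Finally, $\gamma^{-1}x_T\in D$ and the equivariance of $F$ give
\[
r+Z(\gamma)v=F(x_T)L(\gamma)v+r-F(\gamma^{-1}x_T)v=m\big(h(y,T)+F(x_T)b\big)+O(1)\,.
\]
The height $r'$ is obtained by dividing by $m(1+n(b))$. The last factor changes the result by at most $A(1+T)e^{-cT}\leq Ae^{-\kappa\sigma(y,T)}$.
\end{proof}

By \eqref{eq:critical}, $\eta(\gamma)$ is proximal if and only if $\lambda_1(\gamma)>\varphi(\gamma)$. For $\gamma\neq1$ this holds for at least one of $\gamma^{\pm1}$. The attracting point lies over $\gamma^+$ and attracts every $p\in\Omega\times\R$. So $\Lp$ is a non-empty invariant subset of each $\Lo(p)$.

\begin{cor}\label{cor:height}
Fix $p\in\Omega\times\R$. For all admissible triples $(y,T,\gamma)$ with $T$ large, the estimates \eqref{eq:height} hold for the point $\eta(\gamma)p$, and they hold for some point of $\Lp$. Consequently the following are equivalent:
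\begin{itemize}
\item $z\in\cB$;
\item $S$ is bounded below on $Y\times[0,+\infty)$;
\item the height is bounded below on $\Lp$.
\end{itemize}
\end{cor}

\begin{proof}
A point of $\Omega$ is uniformly far from all the hyperplanes tangent to $C$, so Lemma \ref{lm:height} applies to $p$. Next choose $p_1,p_2\in\Lp$ lying over distinct points of $\partial\Omega$. By strict convexity no tangent hyperplane contains both of these points. By compactness there is $\epsilon>0$ such that, for each triple, the lemma applies to $p_1$ or to $p_2$. The equivalences follow from \eqref{eq:h} and from $\Lp\subset\Lo(p)$.
\end{proof}

\subsection{The positive cone}
We can now characterize the classes whose orbits are bounded below.

\thmA*

The main point is the following inequality.

\begin{lemma}\label{lm:lower}
If $z\in\cP$, there are $c_0,A>0$ such that for all $y\in Y$ and $T\geq0$
\[
S(y,T)\geq c_0\int_0^Te^{-\sigma(y,t)}\,dt-A\,.
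\]
\end{lemma}

\begin{proof}
There are $N,c_0>0$ such that $f=\omega+N\zeta$ has integral at least $2c_0$ for every invariant probability measure on $Y$. Indeed, otherwise there would be invariant probability measures $\mu_j$ with $\int(\omega+j\zeta)\,d\mu_j\leq1/j$. Any limit $\mu$ of these would belong to $\cM$ and satisfy $\pi_\mu(z)\leq0$.

Limits of averages along long orbit segments are invariant measures. So for some $t_0>0$ the function $\bar f=t_0^{-1}\int_0^{t_0}f\circ g^t\,dt$ is everywhere at least $c_0$. The continuous function
\[
u=-\frac1{t_0}\int_0^{t_0}(t_0-t)\,f\circ g^t\,dt
\]
has derivative $\dot u=f-\bar f$ along the flow. Hence $\omega\geq c_0+\dot u-N\zeta$. We multiply by $e^{-\sigma}$ and integrate by parts along the orbit of $y$:
\[
S(y,T)\geq c_0\int_0^Te^{-\sigma}dt+\big[e^{-\sigma}u\big]_0^T+\int_0^Te^{-\sigma}\zeta\,(u-N)\,dt\,.
\]
Since $\zeta\geq0$ and $\int_0^Te^{-\sigma}\zeta\,dt\leq1$, the last two terms add up to at least $-3\max|u|-N$.
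\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Corollary \ref{cor:height}, the first inclusion follows from Lemma \ref{lm:lower} and the second from \eqref{eq:mean}. The set $\{\pi_\mu:\mu\in\cM\}$ is compact and convex in the finite-dimensional space $\HH^*$. So $\cP$ is open, and by the separation theorem it is non-empty exactly when this set does not contain $0$. In that case $\cP$ is the interior of the cone $\{z:\pi_\mu(z)\geq0\text{ for all }\mu\}$ and is dense in it. Thus $\cP$ is the interior of $\cB$, and the largest subspace of $\overline{\cP}$ is $\bigcap_\mu\ker\pi_\mu$.
\end{proof}

\section{The case of surfaces}\label{sec:3}

In this section $d=2$. The surface $M$ is orientable, because $\rho$ preserves $C$ and has determinant one. Since $\rho$ is irreducible, $H^0(M,E^*)$ and $H^2(M,E^*)$ vanish. The Euler characteristic then gives $\dim\HH=6g-6$.

Let $\mathcal G$ be the space of oriented lines which make up $\widetilde Y_0$, and let $|\mathcal G|\subset\Omega$ be their union. By Proposition \ref{pr:slack} these lines are pairwise disjoint and no line occurs with both orientations. The map $w$ takes a constant value $w(l)$ along each $l\in\mathcal G$.

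Identifying $\partial\Omega$ with the boundary of $\Gamma$ turns $\mathcal G$ into a geodesic lamination for any hyperbolic metric on $M$. We use two classical facts about such laminations. The space of leaves $\mathcal G$ is totally disconnected \cite{CB}, and the cone of transverse measures has dimension at most $3g-3$ \cite{Pap}. An invariant signed measure $\nu$ on $Y_0$ lifts to a product $m\otimes dt$, where $m$ is a $\Gamma$-invariant signed Radon measure on $\mathcal G$. So $\cM$ is a simplex with $k\leq3g-3$ vertices.

\thmB*

The proof rests on the following vanishing property.

\begin{lemma}\label{lm:plaque}
Let $U$ be a component of $\Omega\setminus|\mathcal G|$ and let $v\in V$. If $\|v\|_x$ is bounded for $x\in U$, then $v=0$.
\end{lemma}

\begin{proof}
The set $U$ is convex, and its frontier in $\Omega$ is a non-empty union of leaves. Let $l$ be one of them, and let $y=(x,\xi)\in\widetilde Y_0$ be tangent to $l$. By continuity $\|v\|_{x_t}$ is bounded. By \eqref{eq:normw}, $\|\xi\|_{x_t}$ is bounded above and away from zero. Write $v=a\xi+b$ with $b\in K_y$. Then $\|b\|_{x_t}$ is bounded, and letting $t\to+\infty$ in \eqref{eq:dom} gives $b=0$.

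So if $v\neq0$, all the boundary leaves of $U$ have the same forward endpoint. By convexity there are at most two of them. Hence $U$ is adjacent to an open arc of $\partial\Omega$, and no leaf of $\mathcal G$ ends in that arc. This is impossible, since by minimality the endpoints of the leaves are dense in $\partial\Omega$.
\end{proof}

\begin{prop}\label{pr:inj}
Let $\nu$ be a finite flow-invariant signed measure on $Y_0$. If $\int\omega\,d\nu=0$ for every cocycle $Z$ and every choice of $F$, then $\nu=0$.
\end{prop}

\begin{proof}
For a smooth $E^*$-valued $1$-form $\beta$ on $M$, put
\[
\mathcal T(\beta)=\int_{Y_0}\beta_x(\dot x_0)(w(y))\,d\nu(y)\,.
\]
By hypothesis the current $\mathcal T$ vanishes on closed forms. Since $H^2(M,E^*)=0$, the exterior derivative maps $1$-forms onto $2$-forms. By the open mapping theorem, $\mathcal T(\beta)=Q(d\beta)$ for some distributional section $Q$ of $E$. We lift $Q$ to an $L$-equivariant $V$-valued distribution on $\Omega$. For compactly supported $V^*$-valued $1$-forms $\beta$ on $\Omega$ it satisfies
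\begin{equation}\label{eq:Q}
Q(d\beta)=\int_{\mathcal G}\Big(\int_l\beta\Big)(w(l))\,dm(l)\,.
\end{equation}

We now write down another solution of \eqref{eq:Q}. Let $\chi_l$ be the indicator function of the component of $\Omega\setminus l$ on the left of $l$, and put
\[
\Phi(x)=\int_{\mathcal G}\big(\chi_l(x)-\chi_l(o)\big)\,w(l)\,dm(l)\,.
\]
Only the leaves which meet the segment $[o,x]$ contribute. So $\Phi$ is locally bounded, and it is constant on each component of $\Omega\setminus|\mathcal G|$. By the theorems of Fubini and Stokes, $\Phi$ satisfies \eqref{eq:Q}. Hence $Q=\Phi+v_0$ for a constant vector $v_0$.

It follows that $\Phi+v_0$ is equivariant on $\Omega\setminus|\mathcal G|$. As it is locally bounded and $M$ is compact, $\|\Phi(x)+v_0\|_x$ is bounded there. Lemma \ref{lm:plaque} shows that $\Phi+v_0=0$ on all of $\Omega\setminus|\mathcal G|$.

Let $I\subset\Omega$ be an oriented segment with endpoints outside $|\mathcal G|$. Identify the leaves which meet $I$ with the nowhere dense set $I\cap|\mathcal G|$, and let $\epsilon(l)=\pm1$ be the sign of the crossing. If the endpoints of a subinterval of $I$ lie outside $|\mathcal G|$, then its mass for the $V$-valued measure $\epsilon\,w\,m$ is the increment of $\Phi$, which is zero. Such endpoints are dense in $I$, so $\epsilon\,w\,m=0$ on $I$. Since $w$ never vanishes and every leaf crosses some such segment, $m=0$.
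\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Distinct ergodic measures are linearly independent. By Proposition \ref{pr:inj}, so are $\pi_{\mu_1},\dots,\pi_{\mu_k}$. Every element of $\cM$ is a convex combination of the $\mu_i$, which gives the description of $\cP$. Its closure contains a subspace of dimension $6g-6-k\geq3g-3>0$.

It remains to compare $\cP$ with $\cP_{\mathrm{BF}}$, the vertical direction being oriented in the same way for both. We use the three alternatives of \cite{BF} recalled in the introduction. If $z\in\cP_{\mathrm{BF}}$, then $\Lp$ is bounded below, so $z\in\cB$ by Corollary \ref{cor:height}. Since $\cP_{\mathrm{BF}}$ is open, Theorem \ref{thm:A} gives $\cP_{\mathrm{BF}}\subset\cP$.

Conversely, let $z\in\cP$ be unexceptional. Then $\Lp$ is non-empty and bounded below, so it is neither a hypograph nor the whole of $\partial\Omega\times\R$. Thus $z\in\cP_{\mathrm{BF}}$. The exceptional classes form the boundary of an open set, which is nowhere dense. So $\cP_{\mathrm{BF}}$ is dense in $\cP$, and two open convex sets with the same closure are equal.
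\end{proof}

\section{Limit sets}\label{sec:4}

We return to an arbitrary dimension $d\geq2$.

\subsection{Vertical rays}
The following proposition shows that a limit set of unbounded height contains vertical half-lines.

\begin{prop}\label{pr:rays}
If $z\notin\cB$ and $(\xi,r)\in\Lp$, then $\{\xi\}\times(-\infty,r]\subset\Lp$. Symmetrically, if $z\notin-\cB$, then $\Lp$ is stable under upward translations.
\end{prop}

\begin{proof}
Assume $z\notin\cB$. By Corollary \ref{cor:height} there are $y_j=(x^j,\xi_j)\in D\times\partial\Omega$ and $T_j\geq 0$ such that $R_j=-h(y_j,T_j)\to+\infty$. We may assume that $\xi_j\to\xi_*$.

Let $R_j'\to+\infty$ be any sequence with $R'_j\leq R_j$. For large $j$, continuity gives $T_j'$ with $h(y_j,T_j')=-R_j'$, and necessarily $T_j'\to+\infty$. Corollary \ref{cor:height} then provides points
\begin{equation}\label{eq:qj}
(v_j,r_j)\in\Lp,\qquad v_j\to\xi_*,\qquad r_j=-R_j'+O(1)\,.
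\end{equation}

It suffices to prove the statement when $q=(\xi,r)$ is the attracting point of a proximal element $\eta(\gamma)$. The group $\eta(\Gamma)$ maps downward half-lines to downward half-lines. So we may conjugate $\gamma$ and assume that $\gamma^-\neq\xi_*$. Let $\Theta>1$ be the top eigenvalue of $\eta(\gamma)$. As $i\to+\infty$, the linear maps $\Theta^{-i}\eta(\gamma)^i$ converge to $(v,r')\mapsto\alpha(v)q$, where the linear form $\alpha$ is positive on $\overline\Omega\setminus\{\gamma^-\}$.

Given $t>0$, choose integers $i_j\to+\infty$ so slowly that $R_j'=t\,\alpha(\xi_*)\Theta^{i_j}$ is at most $R_j$, and take points as in \eqref{eq:qj}. Since $\eta(\gamma)$ fixes the vector $(0,1)$,
\[
\Theta^{-i_j}\eta(\gamma)^{i_j}(v_j,r_j)=\Theta^{-i_j}\eta(\gamma)^{i_j}(v_j,0)+(0,\Theta^{-i_j}r_j)\longrightarrow\alpha(\xi_*)\,(\xi,r-t)\,.
\]
As $\Lp$ is closed and invariant, it contains $(\xi,r-t)$.
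\end{proof}

\subsection{The height function}
For $\xi\in\partial\Omega$ let $y_\xi=(o,\xi)$, and consider the set
\[
\Sigma=\Big\{\xi\in\partial\Omega:\ \int_0^{+\infty}e^{-\sigma(y_\xi,t)}\,dt<+\infty\Big\}\,,
\]
which does not depend on the cocycle. For $\xi\in\Sigma$ the non-decreasing function $\sigma(y_\xi,\cdot)$ tends to $+\infty$, and the limit
\[
\cH(\xi)=\lim_{T\to+\infty}h(y_\xi,T)
\]
exists in $\R$ by absolute convergence. We set $\cH=+\infty$ outside $\Sigma$.

\begin{lemma}\label{lm:H}
Let $\xi\in\Sigma$. Then $(\xi,\cH(\xi))\in\Lp$. If moreover $z\in\cB$ and $(\xi,r)\in\Lo(p)$, then $r\geq\cH(\xi)$.
\end{lemma}

\begin{proof}
The first assertion follows from Corollary \ref{cor:height}, applied to $y_\xi$ with $T\to+\infty$.

For the second, suppose that $\eta(\gamma_j)p\to(\xi,r)$. Choose admissible triples $(y_j,T_j,\gamma_j)$ with $y_j$ based at $o$. Then $T_j\to+\infty$, and $y_j\to y_\xi$ by \eqref{eq:height}. For every fixed $t$ we have $\liminf\sigma(y_j,T_j)\geq\sigma(y_\xi,t)$. Hence $\sigma(y_j,T_j)\to+\infty$, and \eqref{eq:height} gives $r=\lim h(y_j,T_j)$. Since $S$ is bounded below, \eqref{eq:cocycle} implies that for $T_j\geq t$
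\[
h(y_j,T_j)\geq h(y_j,t)-Ae^{-\sigma(y_j,t)}\,.
\]
We conclude by letting first $j$ and then $t$ tend to infinity.
\end{proof}

\thmC*

\begin{proof}
(1) By Proposition \ref{pr:rays}, $\Lp$ is a non-empty closed invariant union of vertical lines. By minimality it is all of $\partial\Omega\times\R$, and so is the larger set $\Lo(p)$.

(2) Since $\cM\neq\emptyset$, Theorem \ref{thm:A} gives $z\in\cB$ and $z\notin-\cB$. By Lemma \ref{lm:H} and Proposition \ref{pr:rays}, the epigraph of $\cH$ is contained in $\Lp$, and hence in $\Lo(p)$.

Conversely, let $(\xi,r)\in\Lo(p)$, and choose $(y_j,T_j,\gamma_j)$ as in the proof of Lemma \ref{lm:H}. By \eqref{eq:height}, $y_j\to y_\xi$ and $h(y_j,T_j)$ is bounded. By Lemma \ref{lm:lower} the integrals $\int_0^{T_j}e^{-\sigma(y_j,t)}dt$ are bounded, so $\xi\in\Sigma$ by Fatou's lemma. Lemma \ref{lm:H} now gives $r\geq\cH(\xi)$. Thus both limit sets equal the epigraph of $\cH$. This epigraph is closed and bounded below, so $\cH$ is lower semicontinuous and bounded below. Its infinite locus is $\partial\Omega\setminus\Sigma$.

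(3) The set $\Lp$ is bounded below by Corollary \ref{cor:height}. By Theorem \ref{thm:A} there is $\mu\in\cM$ with $\pi_\mu(z)=0$. By \eqref{eq:mean}, for every integer $j>0$ there is an admissible triple $(y_j,j,\gamma_j)$ with $y_j\in\widetilde Y_0$ and $S(y_j,j)\leq0$. Since $S$ is bounded below, $h(y_j,j)$ is bounded. Moreover $\sigma(y_j,j)=0$. By Lemma \ref{lm:height}, along a subsequence $\eta(\gamma_j)(o,0)$ tends to a point $(\xi,r)\in\partial\Omega\times\R$, and $n(L(\gamma_j)o)$ tends to some $m\in(0,+\infty)$. For every $r_0\in\R$ it follows that $\eta(\gamma_j)(o,r_0)\to(\xi,r+r_0/m)$. These limits fill the vertical line over $\xi$.
\end{proof}

\subsection{Lebesgue measure}
To compute the measure of the limit set, it remains to see that the set $\Sigma$ is large.

\begin{lemma}\label{lm:full}
The set $\Sigma$ has full Lebesgue measure in $\partial\Omega$.
\end{lemma}

\begin{proof}
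Since $\partial\Omega$ is $C^1$, the space $Y$ is $C^1$-diffeomorphic to the bundle of oriented tangent directions of $M$. Parametrize the straight lines of $M$ by arclength for a smooth Riemannian metric. This defines a smooth flow on that bundle. It is a $C^1$ time change of $g^t$, and hence a transitive Anosov flow. By the theorem of Bowen and Ruelle \cite{BR}, the forward orbit of Lebesgue almost every point equidistributes towards an invariant measure of full support.

The function $\zeta$ is continuous, non-negative and not identically zero. So for almost every $(x,\xi)\in\Omega\times\partial\Omega$ the function $\sigma((x,\xi),t)$ grows at least linearly in $t$. By \eqref{eq:w} and \eqref{eq:normw}, this means that $\|\xi\|_{x_t}$ decays exponentially. Two rays with the same endpoint remain at bounded distance, so this property does not depend on $x$. By Fubini's theorem it holds at $(o,\xi)$ for almost every $\xi$.
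\end{proof}

\thmD*

\begin{proof}
By Lemmas \ref{lm:H} and \ref{lm:full}, $\Lp$ meets almost every vertical line of $\partial\Omega\times\R$. If $z\notin\cB\cap-\cB$, Proposition \ref{pr:rays} shows that it contains a half-line in each of them. If $z\in\cB\cap-\cB$, then $\Lp$ is compact by Corollary \ref{cor:height}. In that case Lemma \ref{lm:H}, applied to $z$ and to $-z$, shows that $(\xi,\cH(\xi))$ is the only point of $\Lp$ over $\xi\in\Sigma$. In both cases Fubini's theorem gives the conclusion.
\end{proof}

\section{Examples in higher dimension}\label{sec:5}

When $d\geq3$ the leaves of the lamination do not separate $\Omega$, and the argument of Section \ref{sec:3} is not available. Positive classes can still be obtained by the classical bending construction \cite{JM}. By \cite{Mil}, manifolds satisfying the hypothesis below exist in every dimension.

\begin{prop}
Let $M$ be a closed oriented hyperbolic manifold with holonomy $\rho:\Gamma\to\mathrm{SO}_0(d,1)$. Suppose that $M$ contains a connected, embedded, two-sided, non-separating, closed totally geodesic hypersurface. Let $\varphi$ be the positive multiple of its dual class which satisfies \eqref{eq:critical}. Then $\cP\neq\emptyset$.
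\end{prop}

\begin{proof}
Let $H_0\subset\Omega$ be a lift of the hypersurface, and let $\beta_0\in V^*$ be a linear form which defines it. The stabilizer of $H_0$ fixes $\beta_0$ under $\rho$ and lies in the kernel of $\varphi$. So $\beta_{\gamma H_0}=\beta_0\,L(\gamma)^{-1}$ is a well-defined linear form for each lift. Consider the locally finite sum over all the lifts
\[
G(x)=\frac12\sum_H\big(\operatorname{sign}\beta_H(x)-\operatorname{sign}\beta_H(o)\big)\,\beta_H\,.
\]
The difference $Z(\gamma)=G(\gamma x)L(\gamma)-G(x)$ does not depend on $x$, so it is a cocycle. Let $z$ be its class and $F$ a corresponding smooth map. Then $F-G$ is a bounded section of $E^*$.

For $y\in\widetilde Y_0$ put $J(y,T)=(G(x_T)-G(x))(w(y))$. This is an additive cocycle over the flow on $Y_0$, and it differs from $S(y,T)$ by a bounded amount. So $\pi_\mu(z)=\int J(y,1)\,d\mu$ for $\mu\in\cM$. Moreover $J(y,T)$ is non-decreasing in $T$, and it increases by $|\beta_H(w(y))|>0$ whenever the ray crosses a lift $H$.

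Thus $\pi_\mu(z)\geq0$. If equality holds, some $y\in\widetilde Y_0$ based in $D$ has a forward ray which crosses no lift. For admissible triples $(y,T,\gamma_T)$ the numbers $\varphi(\gamma_T)$ are then bounded. By Lemma \ref{lm:height}, $n(L(\gamma_T)o)$ is bounded too. Hence $\rho(\gamma_T)o$ stays in a compact subset of its hyperboloid, which is absurd as $T\to+\infty$. Therefore $z\in\cP$.
\end{proof}

\end{document}
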